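# A short proof of the Landesman–Litt rank bound for local systems on very general curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landesman and Litt proved that an integral variation of Hodge structure with infinite monodromy on an analytically very general pointed curve of genus $g$ has rank at least $2\sqrt{g+1}$. We give a short proof of the full theorem. The bound comes from taking a determinant of Schiffer variations and applying Riemann–Roch to one line bundle.

## 1. Introduction

Fix $g,n\ge 0$ with $2g-2+n>0$.

**Theorem 1** (Landesman–Litt [LL, Theorem 1.2.5]). *Let $(C,x_1,\dots,x_n)$ be an analytically very general $n$-pointed curve of genus $g$. Let $K$ be a number field and $\mathbb V$ an $\mathcal O_K$-local system on $C\setminus\{x_1,\dots,x_n\}$ with infinite monodromy. Suppose that $\mathbb V\otimes_\iota\mathbb C$ underlies a polarizable complex variation of Hodge structure for every embedding $\iota:\mathcal O_K\to\mathbb C$. Then $\operatorname{rk}\mathbb V\ge 2\sqrt{g+1}$.*

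"Analytically very general" means outside a set that is, locally on the orbifold $\mathscr M_{g,n}$, a countable union of nowhere dense closed analytic subsets.

**Previous work.** The proof in [LL], which builds on ideas of Biswas, Heu and Hurtubise [BHH], first establishes a semistability theorem for isomonodromic deformations. It uses:

- parabolic and coparabolic sheaves, their Serre duality, and semistability of their tensor products;
- deformation theory of filtered parabolic bundles, through Atiyah bundles;
- Harder–Narasimhan filtrations in families;
- Clifford's theorem for vector bundles, which yields the key "non-GGG lemma" on generic global generation;
- Simpson's polystability theorem for parabolic Higgs bundles.

Morris [Mo] streamlined the analysis by deforming the Hodge filtration instead of the Harder–Narasimhan filtration. For a variation that deforms in codimension $c$, he obtained $\operatorname{rk}\operatorname{gr}^1_F\mathfrak g>g-c$, where $\mathfrak g$ is the monodromy Lie algebra. Ramirez-Cote [RC] used the non-GGG lemma to improve semistability to stability in rank less than $2\sqrt g$. Both papers retain the parabolic and Atiyah-bundle framework. To my knowledge, the bound in Theorem 1 has not been improved.

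**What is new.** The contribution is the proof, which uses none of the five items above. Let $\mathcal T$ be the logarithmic tangent bundle of the universal curve, restricted to the fibre $C$. For a variation of rank $r$, differentiating the Hodge filtration maps $\mathcal T$ onto a bundle $S$ of negative degree and rank $k\le r^2/4$. For every unmarked point $p$, the bundle $\mathcal T$ has a section whose only pole is a simple one at $p$. Wedging $k$ such sections shows that $(\det S)(p_1+\dots+p_k)$ is effective for general points $p_i$. Riemann–Roch then forces $k>g$.

This determinant argument, Proposition 3, replaces the non-GGG lemma. Punctures with arbitrary local monodromy are handled by one matrix estimate.

Several ideas are borrowed. The plan of spreading out a filtration and differentiating it comes from [BHH, LL], and its application to the Hodge filtration appears in [Mo]. Lemma 4 is a strict form of the well-known negativity of kernels of Higgs fields [Gri, Zu]. Exterior powers and general points are used in a similar spirit for Picard bundles in [EL].

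## 2. Setting and standard facts

Let $B$ be the Teichmüller space of $n$-pointed curves of genus $g$. Let $\pi:\mathcal C\to B$ be the universal curve and $\mathcal D$ the union of the marked sections. For $t\in B$, write $(C,D)$ for the fibre and $X=X_t=C\setminus D$. Since $B$ is contractible, every $X_t$ has fundamental group $\Gamma=\pi_1(\mathcal C\setminus\mathcal D)$. Call a subset of $B$ *thin* if it lies in a countable union of proper closed analytic subsets.

A *variation* means a polarized complex variation of Hodge structure. This is a flat bundle $(V,\nabla)$ with a $C^\infty$ grading $V=\bigoplus V^i$, orthogonal for a flat Hermitian form $\psi$, such that $(-1)^i\psi$ is positive definite on $V^i$ and
$$\nabla=\delta+\theta+\theta^*.$$
Here $\delta$ is a connection preserving the grading, the *Higgs field* $\theta$ is a $(1,0)$-form of degree $-1$, and $\theta^*$ is a $(0,1)$-form of degree $1$.

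For the Hodge metric $\bigoplus(-1)^i\psi|_{V^i}$, the connection $\delta$ is unitary and $\theta^*$ is adjoint to $\theta$. In particular, $\theta=0$ implies unitary monodromy. The subbundles $F^i=\bigoplus_{l\ge i}V^l$ are holomorphic, and $\delta^{0,1}$ is the holomorphic structure of $V^i=F^i/F^{i+1}$. Put $h^i=\operatorname{rk}V^i$. Endomorphism bundles and exterior powers of variations are variations.

Beyond textbook complex geometry, we use three classical facts. All three also underlie the original proof.

**(D) Deligne's extension** [De, II.5]. The flat bundle of a representation $\rho:\Gamma\to \mathrm{GL}_r(\mathbb C)$ extends to a vector bundle $\mathcal E$ on $\mathcal C$ with the following local form. Near a point of $\mathcal D=\{z=0\}$ there is a frame $e=(e_1,\dots,e_r)$ in which $\nabla=d+R\,dz/z$. The matrix $R$ is constant and in Jordan form, and its diagonal entries have real parts $\alpha_1,\dots,\alpha_r\in[0,1)$.

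Let $P^\alpha\subset\mathcal E|_{\mathcal D}$ be the span of the $e_a$ with $\alpha_a\ge\alpha$. It is a sum of generalized eigenspaces of the residue, so it is independent of the frame.

**(S) Behaviour at a puncture** ([Sch]; for complex variations [Si], [SS, §2]). For a variation on $X$ with monodromy $\rho$, the $F^i$ extend to subbundles of $E=\mathcal E|_C$. Also, every multivalued flat section of a variation has *logarithmic growth*: on each sector at a puncture, its Hodge norm is $O(|\log|z||^m)$ for some $m$.

By continuity, the extended filtration is *transverse*, meaning that $\nabla F^i\subset F^{i-1}\otimes\omega_C(D)$.

**(Q) Quot spaces** ([Gro]; for the analytic setting [Po, To]). The subsheaves of given rank and degree of the bundles $\mathcal E|_{\pi^{-1}(t)}$ are parametrized by a complex space proper over $B$. It carries a universal subsheaf with flat quotient.

We deduce Theorem 1 from the following statement, which also contains [LL, Theorem 1.2.13]. For the formulation with Hodge numbers, compare [Mo].

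**Theorem 2.** *For each $\rho:\Gamma\to\mathrm{GL}_r(\mathbb C)$ there is a thin set $B_\rho\subset B$ with the following property. If $t\notin B_\rho$, then every variation on $X_t$ with monodromy $\rho$ and $\theta\neq0$ satisfies*
$$g+1\ \le\ \sum_i h^ih^{i-1}\ \le\ r^2/4 .$$

## 3. The determinant argument

Fix any $t\in B$ and put $\mathcal T=T_{\mathcal C}(-\log\mathcal D)|_C$. There is an exact sequence
$$0\to T_C(-D)\to\mathcal T\to T_tB\otimes\mathcal O_C\to0. \tag{1}$$
Its connecting map is the Kodaira–Spencer isomorphism $\kappa:T_tB\to H^1(T_C(-D))$.

**Proposition 3.** *Every quotient bundle $S$ of $\mathcal T$ of negative degree has rank at least $g+1$.*

*Proof.* For $p\in X$, choose a coordinate $z$ centred at $p$. Let $\xi_p\in H^1(T_C(-D))$ be the class of the principal part $z^{-1}\partial_z$, that is, the Schiffer variation at $p$. Since $\kappa$ is surjective, $\xi_p$ maps to zero in $H^1(\mathcal T)$. Hence some section $v_p\in H^0(\mathcal T(p))$ has principal part $z^{-1}\partial_z$. Its image in $T_tB\otimes\mathcal O_C$ has no pole, and is the constant $\pm\kappa^{-1}(\xi_p)$.

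As $p$ ranges over any infinite subset of $X$, the $v_p$ span $\mathcal T$ over the function field $\mathbb C(C)$. Indeed, under Serre duality $\xi_p$ is evaluation at $p$ on $H^0(\omega_C^2(D))$. So these $\xi_p$ span $H^1(T_C(-D))$, and the $v_p$ span the quotient in (1). The infinitely many $\xi_p$ also satisfy a nontrivial linear relation. The corresponding combination of the $v_p$ is a meromorphic section of the line bundle $T_C(-D)$, nonzero because it has a pole. This proves the spanning claim.

Let $k=\operatorname{rk}S$ and $M=\det S$, and let $s_p\in H^0(S(p))$ be the image of $v_p$. Since $\deg M<0$,
$$h^0(\omega_C\otimes M^{-1})=g-1-\deg M\ \ge\ g .$$
Suppose $k\le g$. Choose distinct points $p_1,\dots,p_k\in X$ successively so that

1. they impose independent conditions on $H^0(\omega_C\otimes M^{-1})$;
2. $s_{p_1},\dots,s_{p_k}$ are linearly independent over $\mathbb C(C)$.

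This is possible because, at each step, condition 1 excludes only finitely many points, and the remaining $s_p$ still span $S$.

By condition 1 and Riemann–Roch,
$$h^0\big(M(p_1+\dots+p_k)\big)=(\deg M+k+1-g)+(g-1-\deg M-k)=0 .$$
By condition 2, $s_{p_1}\wedge\dots\wedge s_{p_k}$ is a nonzero section of this line bundle. This is a contradiction. ∎

## 4. Negativity

Call a nonzero variation *simple* if it has no proper nonzero graded flat subbundle. The orthogonal complement of a graded flat subbundle is graded and flat, so every variation is a direct sum of simple ones.

For a variation $V$ on $X$, use (S) to define vector bundles on $C$:
$$E^i=F^i/F^{i+1},\qquad H_j=\bigoplus_i\mathcal Hom(E^i,E^{i-j}).$$
Over $X$, the bundle $H_j$ is the degree $-j$ part of $\operatorname{End}V$.

**Lemma 4.** *Let $V$ be simple and $j\ge1$. Let $S\subset H_j$ be a nonzero coherent subsheaf whose local sections commute with $\theta$ and have logarithmic growth at the points of $D$. Then $\deg S<0$.*

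*Proof.* Let $k=\operatorname{rk}S$ and let $\sigma$ be a local generator of $\det S$. Over $X$, view $\sigma$ as a holomorphic section of the degree $-jk$ part of the variation $\bigwedge^k\operatorname{End}V$. The Higgs field of this variation kills $\sigma$.

In a coordinate $z$, the degree zero part of the flatness equation is $[\delta_{\bar z},\delta_z]=[\theta_z,\theta_z^*]$. Thus $\delta_{\bar z}\delta_z\sigma=\theta_z\theta_z^*\sigma$. Where $\sigma\ne0$, this gives
$$\partial_z\partial_{\bar z}\log|\sigma|^2=\frac{|\theta_z^*\sigma|^2+|(\delta_z\sigma)^\perp|^2}{|\sigma|^2}\ \ge 0, \tag{2}$$
where $\perp$ denotes the component orthogonal to $\sigma$. So $u=\log|\sigma|^2$ is subharmonic away from $D$.

At a puncture, logarithmic growth gives $u+\varepsilon\log|z|\to-\infty$ for every $\varepsilon>0$. Applying the maximum principle and letting $\varepsilon\to0$ shows that $u$ is bounded above. Hence it extends subharmonically across the puncture.

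The nonnegative measures $\frac{\sqrt{-1}}{2\pi}\partial\bar\partial u$ do not depend on the generator $\sigma$. They glue to a current on $C$ representing $-c_1(\det S)$, so their total mass is $-\deg S$.

Suppose $\deg S\ge0$. Then every $u$ is harmonic. So $\sigma$ has no zeros in $X$, and by (2) the line it spans is preserved by $\nabla$. Therefore $S|_X=\{w:w\wedge\sigma=0\}$ is a flat subbundle of $\operatorname{End}V$.

The common kernel of the elements of $S|_X$ is then a flat subbundle of $V$. Since these elements have degree $-j<0$, the kernel is graded and contains the lowest nonzero $V^i$. It is proper because $S\ne0$. This contradicts simplicity. ∎

## 5. Spreading out

This routine step is the only one that needs $t$ to be very general.

**Lemma 5.** *Fix $\rho$. For $t$ outside a thin set, every finite transverse filtration $F^\bullet$ of $E=\mathcal E|_C$ by subbundles extends, over a neighbourhood of $t$, to a filtration $\mathcal F^\bullet$ of $\mathcal E$ by subbundles such that:*

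*(a) $\mathcal F^\bullet$ is transverse on every fibre of $\pi$;*

*(b) each $\mathcal F^i|_{\mathcal D}\cap P^\alpha$ has locally constant rank.*

*Proof.* We first recall generic smoothness in the following form. If $f:Z\to B$ is a proper holomorphic map, then for $t$ outside a thin set, every point of $f^{-1}(t)$ lies on a local holomorphic section of $f$.

To see this, note that $Z$ has countably many components. We may therefore assume it reduced and irreducible, and induct on its dimension. Let $Z'$ be the closed analytic subset where $Z$ is singular or $f$ is not a submersion. If $Z'=Z$, then $f(Z)$ is a proper closed analytic subset of $B$ by Remmert's theorem. Otherwise, apply induction to $Z'$ and the implicit function theorem to $Z\setminus Z'$.

Define the *type* of $F^\bullet$ to consist of the ranks and degrees of the $F^i$, together with the ranks of the maps
$$F^i_x\to E_x/P^\alpha_x\qquad(x\in D). \tag{3}$$
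There are countably many types. For each type, take the fibre product over $B$ of the corresponding Quot spaces. Let $Z$ be the locus in it where the subsheaves are nested and transverse, and the maps (3) have at most the prescribed ranks.

These conditions are closed analytic. The first two express the vanishing of homomorphisms into flat families of sheaves. The last is determinantal, since the universal subsheaves are locally free. Thus $Z$ is proper over $B$. Discard the union of the resulting thin sets.

For any remaining $t$, a local section through $F^\bullet$ gives nested subsheaves $\mathcal F^i\subset\mathcal E$ satisfying (a). Their quotients are flat over the base and locally free on $C$, so they are subbundles near $C$. Near $t$, the ranks of (3) cannot rise, by the definition of $Z$, and cannot drop, by semicontinuity. This gives (b). ∎

## 6. Proofs of the theorems

*Proof of Theorem 2.* The upper bound is elementary:
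$$\sum_i h^ih^{i-1}\le\Big(\sum_{i\text{ even}}h^i\Big)\Big(\sum_{i\text{ odd}}h^i\Big)\le r^2/4 .$$

By Krull–Schmidt, $\rho$ has finitely many direct summands up to isomorphism. Let $B_\rho$ be the union of the thin sets that Lemma 5 assigns to them, and let $t\notin B_\rho$. Passing to a summand does not increase Hodge numbers. So for the lower bound we may assume that $V$ is simple, with $\theta\ne0$. Extend its Hodge filtration to $\mathcal F^\bullet$ by (S) and Lemma 5.

**Step 1: differentiate the filtration.** Let $j\ge0$ be the least integer such that
$$(\nabla_v s)|_C\in F^{i-j}$$
for all $i$ and all local sections $v$ of $T_{\mathcal C}(-\log\mathcal D)$ and $s$ of $\mathcal F^i$. Since $\theta\ne0$, we have $j\ge1$. The class of $(\nabla_vs)|_C$ in $E^{i-j}$ is therefore $\mathcal O$-linear in $s$ as well as in $v$. It vanishes for $s\in\mathcal F^{i+1}$. We obtain a homomorphism
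$$\beta:\mathcal T\to H_j,$$
which is nonzero by the minimality of $j$. Let $S$ be its image. It is a vector bundle, being a subsheaf of a vector bundle on a curve. We check that Lemma 4 applies to it.

**Step 2: $S$ commutes with $\theta$.** Take local coordinates $(z,t_1,t_2,\dots)$ on $\mathcal C$, with the $t_\nu$ pulled back from $B$. Put $\partial_\nu=\partial/\partial t_\nu$ for $\nu\ge1$. Put $\partial_0=\partial_z$ away from $\mathcal D$, and $\partial_0=z\partial_z$ near $\mathcal D=\{z=0\}$. These commuting vector fields form a frame of $T_{\mathcal C}(-\log\mathcal D)$.

Choose a local frame of $\mathcal E$ *adapted* to $\mathcal F^\bullet$, meaning that each $\mathcal F^i$ is spanned by part of it. Write $\nabla_{\partial_\nu}=\partial_\nu+A_\nu$. The frame splits the filtration, so each matrix $A$ has graded components $A^{(m)}$. Along $C$, the component $A_\nu^{(-j)}$ represents $\beta(\partial_\nu)$, and $A_0^{(-1)}$ represents $\theta(\partial_0)$.

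Flatness says
$$\partial_0A_\nu-\partial_\nu A_0+[A_0,A_\nu]=0 .$$
By Lemma 5(a), $A_0$ and $\partial_\nu A_0$ have components only in degrees $\ge-1$. Along $C$, both $A_\nu$ and $\partial_0A_\nu$ have components only in degrees $\ge -j$, because $\partial_0$ is tangent to $C$. The degree $-j-1$ part of the equation along $C$ is therefore
$$[A_0^{(-1)},A_\nu^{(-j)}]=0,$$
as required.

**Step 3: $S$ has logarithmic growth.** Let $x\in D$, with $e$, $R$ and $\alpha_a$ as in (D). Any two filtrations of a vector space have a common adapted basis. Choose one for $F^\bullet_x$ and $P^\bullet_x$. For each basis vector, take the largest $i$ and $\alpha$ for which it lies in $F^i_x\cap P^\alpha_x$. Extend it to a section of $\mathcal F^i|_{\mathcal D}\cap P^\alpha$, using Lemma 5(b), and then to a section of $\mathcal F^i$.

After reordering, this gives a frame $eG$ adapted to $\mathcal F^\bullet$, where $G|_{\mathcal D}$ takes values in the matrix algebra
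$$\mathfrak p=\{\phi:\ \phi_{ab}=0\text{ whenever }\alpha_a<\alpha_b\}.$$
Use this frame in Step 2. The endomorphism with matrix $A_\nu$ in the frame $eG$ has, in the frame $e$, the matrix
$$\phi=\begin{cases}R+(\partial_0G)G^{-1},&\nu=0,\\ (\partial_\nu G)G^{-1},&\nu\ge1.\end{cases}$$
Every $\partial_\nu$ is tangent to $\mathcal D$, so $\phi(x)\in\mathfrak p$. Since $\alpha_a-\alpha_b>-1$, every $|z|^{\alpha_a-\alpha_b}\phi_{ab}$ is bounded near $x$ on $C$.

In the flat frame $ez^{-R}$, the same endomorphism has matrix $z^R\phi z^{-R}$. The nilpotent part of $R$ contributes only powers of $\log z$. Hence the entries of this matrix are $O(|\log|z||^m)$ on sectors. By (S), applied to $\operatorname{End}V$, the endomorphism has logarithmic growth. So does $\beta(\partial_\nu)$, which is its orthogonal projection to the degree $-j$ part of $\operatorname{End}V$. These sections generate $S$ near $x$.

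**Step 4: conclusion.** Lemma 4 gives $\deg S<0$. If $j\ge2$, then $\beta$ kills $T_C(-D)$ by transversality. By (1), $S$ would then be a quotient of a trivial bundle and have nonnegative degree. So $j=1$, and Proposition 3 gives
$$g+1\le\operatorname{rk}S\le\operatorname{rk}H_1=\sum_ih^ih^{i-1}.\qquad∎$$

*Proof of Theorem 1.* This last step is the standard one, as in [LL, §7.2]. Since $\Gamma$ is finitely generated, there are only countably many triples $(K,\Lambda,\rho)$ up to isomorphism, with $K$ a number field, $\Lambda$ a finitely generated projective $\mathcal O_K$-module, and $\rho:\Gamma\to\operatorname{Aut}_{\mathcal O_K}\Lambda$. So the union of the sets $B_{\rho\otimes_\iota\mathbb C}$, over all these triples and all $\iota$, is thin. As $B$ provides orbifold charts for $\mathscr M_{g,n}$, it suffices to treat $t$ outside this union.

Let $\mathbb V$ be a local system on $X_t$ as in the theorem, with stalk $\Lambda$, and suppose its rank is less than $2\sqrt{g+1}$. By Theorem 2, every $\mathbb V\otimes_\iota\mathbb C$ has zero Higgs field, and hence unitary monodromy. Thus $\Gamma$ preserves a positive definite Hermitian form on
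$$\Lambda\otimes_{\mathbb Z}\mathbb C=\bigoplus_\iota\Lambda\otimes_\iota\mathbb C .$$
It also preserves the discrete subgroup $\Lambda$. Each element of a $\mathbb Z$-basis of $\Lambda$ therefore has a finite orbit, so the monodromy is finite. This contradicts the hypothesis. ∎

## References

[BHH] I. Biswas, V. Heu, J. Hurtubise, *Isomonodromic deformations of logarithmic connections and stability*, Math. Ann. 366 (2016).

[De] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, 1970.

[EL] L. Ein, R. Lazarsfeld, *Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves*, in Complex Projective Geometry, LMS Lecture Note Ser. 179, 1992.

[Gri] P. Griffiths, *Periods of integrals on algebraic manifolds, III*, Publ. Math. IHÉS 38 (1970).

[Gro] A. Grothendieck, *Techniques de construction et théorèmes d'existence en géométrie algébrique IV: les schémas de Hilbert*, Séminaire Bourbaki 221 (1961).

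[LL] A. Landesman, D. Litt, *Geometric local systems on very general curves and isomonodromy*, J. Amer. Math. Soc. 37 (2024); arXiv:2202.00039.

[Mo] N. H. Morris, *Flat vector bundles on very general curves and the codimension of non-abelian Hodge loci*, arXiv:2512.08620.

[Po] G. Pourcin, *Théorème de Douady au-dessus de S*, Ann. Scuola Norm. Sup. Pisa 23 (1969), 451–459.

[RC] A. Ramirez-Cote, *Stabilizing parabolic vector bundles*, arXiv:2611.19219.

[Sch] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

[Si] C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. 3 (1990).

[SS] C. Sabbah, C. Schnell, *Degenerating complex variations of Hodge structure in dimension one*, arXiv:2206.08166.

[To] M. Toma, *Bounded sets of sheaves on relative analytic spaces*, Ann. H. Lebesgue 4 (2021), 1531–1563.

[Zu] K. Zuo, *On the negativity of kernels of Kodaira–Spencer maps on Hodge bundles and applications*, Asian J. Math. 4 (2000).
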